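\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{corollary}{{\sc Corollary}}
\newtheorem{proposition}{{\sc Proposition}}
\def\eproof{\hbox{\hskip3pt\vrule width4pt height8pt depth1.5pt}}
\def\E{{\mathrm{E}}}
\def\TV{{\mathrm{TV}}}
\def\one{{\mathbf{1}}}
\def\C{{\mathcal{C}}}
\allowdisplaybreaks

\begin{document}

\title{Which Uncertainty About Noise Precludes Social Learning?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learner hears messages that may have been altered or dropped along long chains of relay. Jackson, Malladi, and McAdams show that if all messages are equally likely to survive, slight uncertainty about mutation rates can prevent all learning, and they argue that the same holds when survival depends on content. We show that it does not: known and unequal survival rates identify the state under every prior on mutation rates. We then allow uncertainty about all parameters of the noise, subject to any analytic restrictions, and give a necessary and sufficient condition for nothing to be learned. If the learner knows which message survives better, then with enough sources she ends up either at her prior or at the truth, and we determine which. We also give sharp rates and an extension to any finite number of states.
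\end{abstract}

\newpage

\section{Introduction}

A message that travels from person to person can mutate, and it can be dropped. \citet{jmm2026}, henceforth JMM, show that a Bayesian who hears such messages from far away may learn nothing from them, however many she hears. Their main result (Proposition 1) assumes that all messages are equally likely to be passed on, and that the learner has a continuous and positive prior density over the relative rate of mutation. They go on to argue informally, in their Section 4.3, that the impossibility persists when some messages are passed on more readily than others.

We determine which kinds of uncertainty about noise preclude learning in their model. It turns out that some kinds do and others do almost no harm.

Consider reports on whether a drug has a side effect, and suppose that people repeat alarming reports more readily than reassuring ones. If the truth is alarming, then the reports start out alarming and drift toward a long-run mix. They have therefore survived better along the way than their final content would suggest. If the truth is reassuring, they have survived worse. So a learner who knows the two survival rates can find the state by comparing how many messages arrive with what they say. She needs no knowledge of mutation rates, and the comparison works at every distance. This disproves the extension proposed by JMM. At distance $T$, ignorance of the mutation rates only raises the required number of sources by a factor of order $T^2$.

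Our main result covers uncertainty about survival and mutation together. Distant messages reveal two numbers: the long-run mix of content and the long-run rate of survival. Roughly, nothing is learned if these two numbers can vary independently under the prior, and the state is learned if the prior ties one to the other. The exception is when survival is known and does not depend on content, which is the case that JMM solve. The exact condition applies to any mixture of atoms and of densities on analytic families of parameters. Examples show that it fails, in both directions, without a restriction of this kind.

We also find how fast information is lost. It vanishes exponentially in JMM's case, but only at rate $1/T$ when survival rates are unequal and uncertain. Finally, with any finite number of states and a prior density over mutation rates, known and unequal survival rates always leave something to be learned.

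\subsection{Related Literature}

The model and the question are those of JMM. They also obtain thresholds for learning when the noise is known, and their proof contains the shift identity behind our Proposition \ref{content}. An earlier draft \citep{jmm2020} states the impossibility result for every atomless prior with convex support. Proposition \ref{content} shows that absolute continuity is the relevant property. Related identification failures appear in the confounded learning of \citet{ss2000} and in \citet{acy2016}, where agents are unsure how signals are distributed.

\citet{bk2018} find the number of samples needed to test the initial distribution of a known reversible Markov chain. They note that the problem is impossible without some knowledge of the transition matrix. We ask which knowledge suffices when the chain can also be killed.

Several of our tools are classical. The long-run mix of content is a quasi-stationary distribution in the sense of \citet{ds1965}. The behavior of singular measures under translation goes back to \citet{wy1933}. Lemma \ref{images} is an elementary form, with a rate, of the results on convergence of image measures in \citet{abp1999}.

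\section{The Model of Noisy Relay}

The state $\omega\in\{0,1\}$ equals 1 with probability $\theta\in(0,1)$. A chain starts with the message $\omega$ and runs for $T\ge1$ steps. At each step, message $i$ is passed on with probability $p_i$ and is otherwise lost for good. A 0 that is passed on becomes a 1 with probability $\mu_{01}$, and a 1 becomes a 0 with probability $\mu_{10}$. The vector $\xi=(p_0,p_1,\mu_{01},\mu_{10})$ lies in
\[
\Xi=\{p_0,p_1\in(0,1],\ \ \mu_{01},\mu_{10}>0,\ \ M\equiv1-\mu_{01}-\mu_{10}>0\}.
\]

The learner has a prior on $\xi$, independent of $\omega$. She knows $n$ and $T$, and observes the ends of $n$ chains that are independent given $(\omega,\xi)$. Let $N$ be the number of messages that arrive and $K$ the number of these that equal 1, with $K/N=0$ if $N=0$. Her posterior that $\omega=1$ is $b(n,T)$. Unless we fix $\xi$, probabilities are computed under her prior.

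\subsection{A Single Chain}

Given $\xi$ and $\omega$, let $S_\omega(T)$ be the probability that a chain survives, and $f_\omega(T)$ the probability that it delivers a 1 given that it survives. These are read off row $\omega$ of $B^T$, where
\[
B=\begin{pmatrix}p_0(1-\mu_{01})&p_0\mu_{01}\\ p_1\mu_{10}&p_1(1-\mu_{10})\end{pmatrix}.
\]
This matrix has positive entries and determinant $p_0p_1M>0$, so its eigenvalues are $\lambda$ and $r\lambda$ with $\lambda>0$ and $0<r<1$. Let $\nu=(1-q,q)$ and $h=(h_0,h_1)'$ be the positive left and right eigenvectors for $\lambda$, with $\nu h=1$. All of these are analytic in $\xi$. Write
\[
\bar p(x)=(1-x)p_0+xp_1 .
\]

\begin{lemma}\label{chain}
We have $\lambda=\bar p(q)$ and $h_\omega=1+\kappa(\omega-q)$, where $\kappa=\frac{p_1-p_0}{\lambda(1-r)}$. Moreover,
\begin{equation}\label{Sf}
S_\omega(T)=\lambda^T\left[h_\omega+r^T(1-h_\omega)\right],\qquad
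f_\omega(T)=q+\frac{\omega-q}{1+h_\omega(r^{-T}-1)} .
\end{equation}
The partial derivatives of $q$ are strictly positive in $\mu_{01}$ and $p_1$, and strictly negative in $\mu_{10}$ and $p_0$.
\end{lemma}

Thus $q$ is the long-run share of 1s and $\lambda$ is the long-run rate of survival. The state leaves two traces: an exponentially small bias in content, and the factor $h_\omega$ in survival. If $p_0=p_1=p$, then $\lambda=p$, $r=M$, $h_\omega=1$, and $q$ equals $\rho\equiv\mu_{01}/(\mu_{01}+\mu_{10})$.

\subsection{Many Chains}

We measure learning by
\[
D(n,T)=\frac{\E|b(n,T)-\theta|}{2\theta(1-\theta)} .
\]
For random vectors $X$ and $Y$, let $\TV(X,Y)=\sup_A|\Pr(X\in A)-\Pr(Y\in A)|$.

\begin{lemma}\label{info}
$D(n,T)$ is the total variation distance between the distributions of the learner's data in the two states. As $n$ grows, it increases to
\[
D(T)\equiv\TV\big((f_1(T),S_1(T)),\,(f_0(T),S_0(T))\big),
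\]
where $\xi$ is drawn from the prior.
\end{lemma}

We say that \emph{nothing is learned} if $b(n(T),T)\to\theta$ in probability for every sequence $n(T)$. By Lemma \ref{info}, this is equivalent to $D(T)\to0$. At the other extreme, $D(T)=1$ means that infinitely many sources reveal the state.

\section{Learning from Content Alone}

We begin with the setting of JMM's proof, in which only $\rho$ is uncertain, and we allow any prior.

\begin{proposition}\label{content}
Suppose that $p_0=p_1$ and $M$ are known, and let $\rho$ have any distribution $F$ on $(0,1)$. Then
\begin{equation}\label{shift}
D(T)=\TV(\rho,\rho+\delta_T),\qquad\text{where }\delta_T=\frac{M^T}{1-M^T}.
\end{equation}
\begin{enumerate}
\item If $F$ has a density, then nothing is learned.
\item For almost every $M$, $D(T)$ converges to the mass of the singular part of $F$. In particular, for almost every $M$, nothing is learned if and only if $F$ has a density.
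\item Let $V\in(0,\infty]$ be the essential total variation on $\mathbb{R}$ of the density of $F$, with $V=\infty$ if there is no density. Then $M^T\le D(T)\le V\delta_T/2$, and $D(T)/M^T\to V/2$.
\end{enumerate}
\end{proposition}

Changing the state has the same effect on the data as moving $\rho$ by $\delta_T$. A density hardly changes under a small shift, whether or not it is continuous or positive or has connected support. A singular distribution, in contrast, is typically moved entirely off itself. This is so for a point mass, and also for an atomless singular prior with full support.

\section{Learning from Content and Survival Together}

Now suppose that the survival rates are known and unequal, say $p_1>p_0$. Consider the \emph{comparison rule}:
\[
\text{guess }\omega=1\quad\text{if and only if}\quad \frac Nn>\bar p\left(\frac KN\right)^T .
\]
The right side is the fraction of chains that would have survived had their content always been what it is at the end. The rule makes no use of mutation rates.

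\begin{proposition}\label{compare}
Suppose that $p_1>p_0$ are known, and let $\underline\mu=\min\{\mu_{01},\mu_{10}\}$.
\begin{enumerate}
\item For all mutation rates and all $T$,
\[
S_1(T)>\bar p(f_1(T))^T\qquad\text{and}\qquad S_0(T)<\bar p(f_0(T))^T .
\]
Hence $D(T)=1$ for every $T$ and every prior on mutation rates.
\item Given $\xi$ and $\omega$, the comparison rule errs with probability at most
\[
\frac{p_1^2}{\underline\mu^2\,nS_\omega(T)}\left(\frac{16}{(p_1-p_0)^2}+\frac{2T^2}{p_0^2}\right).
\]
If $n(T)\ge p_0^{-T}$, then $b(n(T),T)\to\omega$ in probability under every prior on mutation rates.
\item Fix mutation rates $\mu^*$, with long-run survival rate $\lambda_*$. Define the worst-case error of a rule over both states and over all mutation rates within $c/T$ of $\mu^*$. If $n(T)\lambda_*^T/T^2\to\infty$, the worst-case error of the comparison rule tends to 0 for every $c$. If $n(T)\lambda_*^T/T^2\to0$, then for some $c$ every rule has worst-case error at least $1/2-o(1)$.
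\item If the mutation rates have a joint density, then $\TV(f_1(T),f_0(T))\to0$ and $\TV(S_1(T),S_0(T))\to0$.
\end{enumerate}
\end{proposition}

Part 4 confirms JMM's argument for a learner who only counts messages. A small change in mutation rates changes $\lambda$, and over many steps this swamps the factor $h_\omega$. But a Bayesian also reads the messages. Their content reveals $q$, and then $\lambda=\bar p(q)$ is no longer uncertain. So survival and content are each useless in the limit, while together they reveal the state. This contrasts with the case of known noise, where JMM show (for symmetric mutation) that one of the two suffices.

Part 3 gives the price of not knowing the mutation rates, in the local minimax sense. When they are known, (\ref{Sf}) shows that the threshold number of sources is $\lambda^{-T}$. When they are not, it is $T^2\lambda^{-T}$. To predict $\lambda^T$ up to a factor close to one, the learner must estimate $q$ more finely than $1/T$, and this takes more than $T^2$ surviving messages.

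\section{Learning with General Uncertainty About Noise}

We now let any of the four parameters be uncertain. Call a prior \emph{regular} if it is a countable mixture of distributions of the form $\varphi(Z)$, where $Z$ has a density on a connected open set $U\subset\mathbb{R}^d$ and $\varphi:U\to\Xi$ is real analytic. We allow $d=0$, which gives an atom, and we impose no condition on the densities.

For example, a regular prior can express that some parameters are known, that $M$ or $p_1/p_0$ is known, or that $p_0=p_1$ with probability one half.

\subsection{A Necessary and Sufficient Condition}

For a random vector $X$, fix a Borel set of Lebesgue measure zero that carries the singular part of its distribution. Say that $X$ is \emph{diffuse} when it falls outside this set. Up to probability zero, this event does not depend on the set chosen. The \emph{confounding event} is
\[
\C=\{(q,\lambda)\text{ is diffuse}\}\ \cup\ \{p_0=p_1,\ q\text{ is diffuse},\ \lambda\text{ is not diffuse}\}.
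\]
Our main result is the following.

\begin{proposition}\label{main}
Let the prior on $\xi$ be regular.
\begin{enumerate}
\item Nothing is learned if and only if $\Pr(\C)=1$.
\item Suppose also that the learner knows that $p_1\ge p_0$, or knows one of the two survival rates. If $\frac1T\log n(T)\to\infty$, then
\[
b(n(T),T)\ \longrightarrow\ \begin{cases}\theta&\text{on }\C,\\ \omega&\text{off }\C\end{cases}
\]
in probability.
\end{enumerate}
\end{proposition}

Under the hypothesis of part 2 there is no partial learning in the limit. The noise parameters alone decide whether the learner finds out everything or nothing.

To see why, note that up to exponentially small errors the learner observes
\[
\left(q,\ \log\lambda+\frac{\log h_\omega}{T}\right).
\]
If $(q,\lambda)$ has a density, the term that depends on the state is a small displacement of a diffuse vector and cannot be detected. Otherwise $(q,\lambda)$ lies on one of countably many curves, and the learner can work out which. She then looks at how her observation departs from that curve. The departure is of order $1/T$ if $p_0\ne p_1$, and is exponentially small if $p_0=p_1$. It goes undetected only when the state moves her observation \emph{along} the curve, which is the second part of $\C$.

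The condition is simple when each parameter is either known or freely uncertain.

\begin{corollary}\label{list}
Suppose that some of $p_0,p_1,\mu_{01},\mu_{10}$ are known and the others have a joint density. Nothing is learned if
\begin{enumerate}
\item[(a)] at least two parameters are uncertain, and one of them is a survival rate; or
\item[(b)] the survival rates are known and equal, and at least one mutation rate is uncertain.
\end{enumerate}
In every other case, $b(n(T),T)\to\omega$ in probability whenever $\frac1T\log n(T)\to\infty$.
\end{corollary}

So uncertainty about mutation is neither sufficient nor necessary for learning to fail. A learner who knows both mutation rates but neither survival rate learns nothing.

\subsection{How Fast Information Is Lost}

\begin{proposition}\label{rate}
In case (a) of Corollary \ref{list}, suppose that the density is Lipschitz and has compact support in the interior of its range of admissible values. Then $D(T)=O(1/T)$. Conversely, for any prior under which $p_1\ge p_0\ge\underline p$ for some constant $\underline p\in(0,1)$,
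\[
D(T)\ \ge\ \frac{\E\log(p_1/p_0)}{T\log(1/\underline p)}\qquad\text{for all }T.
\]
\end{proposition}

Thus the rate $1/T$ is exact for such densities when the learner knows that $p_1>p_0$. Even where survival bias cannot rescue learning, it replaces the exponential decay of Proposition \ref{content} by a much slower one.

\subsection{The Role of Regularity}

One might hope that Proposition \ref{main} holds for all priors. Both directions of its first part fail in that generality.

\begin{proposition}\label{wild}
Suppose that $p_0=p_1$ is known.
\begin{enumerate}
\item There is a prior under which $\rho$ is uniform on $[1/8,1/4]$ and $M\in[1/2,3/4]$ is a Borel function of $\rho$, such that $D(T)=1$ for every $T$.
\item For every known $M$, there is an atomless singular prior on $\rho$ under which nothing is learned.
\end{enumerate}
\end{proposition}

Here $\Pr(\C)=1$ in the first example and $\Pr(\C)=0$ in the second. The first also shows that a condition on the distribution of $\rho$ alone cannot suffice, so it matters that JMM's proof holds $M$ fixed. The second shows that ``almost every'' cannot be removed from Proposition \ref{content}.

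\section{Learning with More Than Two States}

Let states and messages lie in $\{1,\dots,k\}$, with $k\ge2$. Message $i$ is passed on with probability $p_i>0$, and is then heard as $j$ with probability $Q_{ij}>0$. Put $B=\mathrm{diag}(p)Q$. Let $\lambda$ be its largest eigenvalue, with left and right eigenvectors $\nu$ and $h$ normalized by $\nu\one=\nu h=1$.

In state $i$, infinitely many sources reveal row $i$ of $B^T$. Let $D_{ij}(T)$ be the total variation distance between rows $i$ and $j$ under the prior. It bounds the distance between the data in these two states for any number of sources.

\begin{proposition}\label{many}
Suppose that $Q$ has a density on the set of positive stochastic matrices.
\begin{enumerate}
\item If $p$ is known and all its entries are equal, or if $(p,Q)$ has a joint density, then $D_{ij}(T)\to0$ for all $i,j$.
\item If $p$ is known and its entries are not all equal, then
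\[
D_{ij}(T)\to\TV\big((\nu,h_i),(\nu,h_j)\big),
\]
and this limit is strictly positive for some pair $i,j$.
\end{enumerate}
\end{proposition}

In the second case, distant messages are worth exactly as much as observing the long-run mix $\nu$ and the single number $h_\omega$. With two states, the sign of $h_\omega-1$ gives the state. With more, the number need not single out a state, but it always carries some information.

\section{Concluding Remarks}

Learning from distant sources does not require a full understanding of the noise. When survival depends on content, it is enough to know how readily each kind of message is passed on. This may be easier to measure than how meaning is distorted.

Our results have limits. Like JMM, we assume that the learner knows the number and length of the chains, and the comparison rule relies on both. Proposition \ref{main} says whether anything is learned under every regular prior, but it gives the limiting posterior only under the extra knowledge in its second part. Irregular priors are classified only in the settings of Propositions \ref{content} and \ref{compare}.

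\begin{thebibliography}{99}

\bibitem[Acemoglu, Chernozhukov, and Yildiz(2016)]{acy2016}
Acemoglu, D., V. Chernozhukov, and M. Yildiz (2016). ``Fragility of Asymptotic Agreement under Bayesian Learning.'' \emph{Theoretical Economics} 11, 187--225.

\bibitem[Aleksandrova, Bogachev, and Pilipenko(1999)]{abp1999}
Aleksandrova, D. E., V. I. Bogachev, and A. Yu. Pilipenko (1999). ``On the Convergence of Induced Measures in Variation.'' \emph{Sbornik: Mathematics} 190(9), 1229--1245.

\bibitem[Berthet and Kanade(2018)]{bk2018}
Berthet, Q., and V. Kanade (2018). ``Statistical Windows in Testing for the Initial Distribution of a Reversible Markov Chain.'' arXiv:1808.01857.

\bibitem[Darroch and Seneta(1965)]{ds1965}
Darroch, J. N., and E. Seneta (1965). ``On Quasi-Stationary Distributions in Absorbing Discrete-Time Finite Markov Chains.'' \emph{Journal of Applied Probability} 2, 88--100.

\bibitem[Jackson, Malladi, and McAdams(2020)]{jmm2020}
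Jackson, M. O., S. Malladi, and D. McAdams (2020). ``Learning through the Grapevine: The Impact of Noise and the Breadth and Depth of Social Networks.'' arXiv:1812.03354, draft of June 2020.

\bibitem[Jackson, Malladi, and McAdams(2026)]{jmm2026}
Jackson, M. O., S. Malladi, and D. McAdams (2026). ``The Fragility of Social Learning with Noisy Messages.'' arXiv:2608.18283.

\bibitem[Smith and S{\o}rensen(2000)]{ss2000}
Smith, L., and P. S{\o}rensen (2000). ``Pathological Outcomes of Observational Learning.'' \emph{Econometrica} 68, 371--406.

\bibitem[Wiener and Young(1933)]{wy1933}
Wiener, N., and R. C. Young (1933). ``The Total Variation of $g(x+h)-g(x)$.'' \emph{Transactions of the American Mathematical Society} 35, 327--340.

\bibitem[Zygmund(1959)]{zygmund}
Zygmund, A. (1959). \emph{Trigonometric Series}, 2nd ed., vol.~I. Cambridge University Press.

\end{thebibliography}

\section*{Appendix: Proofs}

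\noindent{\bf Proof of Lemma \ref{chain}:}

The spectral decomposition of $B$ gives
\[
B^T=\lambda^T\left[h\nu+r^T(I-h\nu)\right].
\]
Multiplying by $\one$ gives the formula for $S_\omega$. Multiplying by $(-q,1-q)'$, which $\nu$ annihilates, gives $S_\omega(f_\omega-q)=\lambda^Tr^T(\omega-q)$, and hence the formula for $f_\omega$.

Next, $\lambda=\nu B\one=\bar p(q)$. Taking $T=1$ gives $p_\omega=\lambda[r+(1-r)h_\omega]$, so
\[
\lambda(1-r)(h_\omega-1)=p_\omega-\lambda=(p_1-p_0)(\omega-q).
\]

Finally, $q$ is a fixed point of $\Psi(x)=\mu_{01}+Mp_1x/\bar p(x)$, and $\Psi'(q)=Mp_0p_1/\lambda^2=r<1$. So each partial derivative of $q$ has the sign of the corresponding partial derivative of $\Psi$. With $w=p_1q/\lambda\in(0,1)$, these are $1-w$ for $\mu_{01}$ and $-w$ for $\mu_{10}$. They are positive for $p_1$ and negative for $p_0$ because $M>0$.\eproof

\medskip
\noindent{\bf Proof of Lemma \ref{info}:}

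If the data have densities $g_1$ and $g_0$ in the two states, then
\[
b-\theta=\frac{\theta(1-\theta)(g_1-g_0)}{\theta g_1+(1-\theta)g_0},
\]
which gives the first claim. The posteriors $b(n,T)$ form a bounded martingale in $n$. Hence $D(n,T)$ increases to its value for the infinite sample. That sample determines $(f_\omega,S_\omega)$ by the law of large numbers, and it is independent of $\omega$ given this pair.\eproof

\medskip
\noindent{\bf Proof of Proposition \ref{content}:}

Survival is the same known constant in both states, and $f_\omega(T)=(1-M^T)(\rho+\omega\delta_T)$. This gives (\ref{shift}). Part 1 follows because translation is continuous in $L^1$.

For part 2, write $F=F_a+F_s$, with $F_a$ absolutely continuous and $F_s$ carried by a Lebesgue-null Borel set $A$. By Fubini's theorem, $\int F_s(A-\delta)\,d\delta=0$. So $F_s$ and its translate by $\delta$ are mutually singular for almost every $\delta$. Each map $M\mapsto\delta_T$ is a diffeomorphism onto $(0,\infty)$. Hence, for almost every $M$, mutual singularity holds at $\delta_T$ for all $T$ at once. For such $M$, $D(T)$ equals $F_s(\mathbb{R})$ plus half the $L^1$ distance between the density of $F_a$ and its translate. The latter tends to 0.

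For part 3, $f_1-f_0=M^T$ and both lie in $[0,1]$, so $D(T)\ge M^T$. Let $\phi$ range over smooth, compactly supported functions with $|\phi|\le1$. Then $V=\sup_\phi\int\phi'\,dF$, and
\[
\frac{2\,\TV(\rho,\rho+\delta)}{\delta}=\sup_\phi\ \frac1\delta\int_0^\delta\!\!\int\phi'(x+s)\,dF(x)\,ds .
\]
The right side is at most $V$. Fixing $\phi$ and letting $\delta\to0$ shows that its limit is $V$. Finally, $\delta_T/M^T\to1$.\eproof

\medskip

The following lemma is used in all the remaining impossibility results.

\begin{lemma}\label{images}
Let $Z$ have density $g$ on an open set $U\subset\mathbb{R}^d$. Let $G:U\to\mathbb{R}^m$ be smooth with derivative of rank $m$ everywhere. Let $G_T$ be $C^1$ maps such that $G_T-G$ and its first derivatives are $O(\varepsilon_T)$ on each compact subset of $U$, where $\varepsilon_T\to0$. Then $\TV(G_T(Z),G(Z))\to0$. If $g$ is Lipschitz with compact support in $U$, then the distance is $O(\varepsilon_T)$.
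\end{lemma}

\noindent{\bf Proof of Lemma \ref{images}:}

Lipschitz densities with compact support are dense in $L^1$ among all densities, so it suffices to prove the second claim. Using a finite partition of unity and smooth changes of coordinates, we may assume that $G(x)=(x_1,\dots,x_m)$ near a closed ball whose interior $O$ contains the support of $g$.

Let $\Phi_T(x)=(G_T(x),x_{m+1},\dots,x_d)$. On $O$, this map and its derivative are within $O(\varepsilon_T)$ of the identity. For large $T$ it is therefore injective on $O$, with Jacobian $J_T=1+O(\varepsilon_T)$. The density $g_T$ of $\Phi_T(Z)$ vanishes off $\Phi_T(O)$, so
\[
\TV(\Phi_T(Z),Z)=\int(g_T-g)^+\le\int_O\big|g(x)-g(\Phi_T(x))J_T(x)\big|\,dx=O(\varepsilon_T).
\]
Projecting onto the first $m$ coordinates cannot increase the distance.\eproof

\medskip

By (\ref{Sf}), in either state,
\begin{equation}\label{C1}
\Big(f_\omega(T),\ \tfrac1T\log S_\omega(T)\Big)=(q,\log\lambda)+O(1/T).
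\end{equation}
This holds uniformly on compact subsets of $\Xi$, and also for the first derivatives in $\xi$.

\medskip
\noindent{\bf Proof of Proposition \ref{compare}:}

\emph{Part 1.} Let $\Delta=p_1-p_0$. Conditioning on survival at each step gives
\begin{equation}\label{product}
S_\omega(T)=\prod_{t=0}^{T-1}\bar p(f_\omega(t)).
\end{equation}
Therefore
\[
R_\omega\equiv\log S_\omega(T)-T\log\bar p(f_\omega(T))=\sum_{t=0}^{T-1}\big[\log\bar p(f_\omega(t))-\log\bar p(f_\omega(T))\big].
\]
By (\ref{Sf}), $f_1(t)$ decreases strictly from 1 and $f_0(t)$ increases strictly from 0. So all terms are positive in state 1 and negative in state 0. Keep only the term $t=0$, and use $f_1(T)\le f_1(1)=1-\mu_{10}$ and $f_0(T)\ge f_0(1)=\mu_{01}$. The derivative of $\log\bar p$ lies between $\Delta/p_1$ and $\Delta/p_0$, so
\[
R_1\ge\gamma\quad\text{and}\quad R_0\le-\gamma,\qquad\text{where }\gamma=\Delta\underline\mu/p_1<1 .
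\]

\emph{Part 2.} Write $S=S_\omega(T)$ and $f=f_\omega(T)$. By Chebyshev's inequality, $|N/(nS)-1|\le\gamma/4$ except with probability $16/(\gamma^2nS)$. On this event, $|\log(N/(nS))|\le\gamma/3$ and $N\ge nS/2$.

Given such an $N$, the count $K$ is binomial with parameters $N$ and $f$. So $|K/N-f|\le\underline\mu p_0/(2Tp_1)$ except with probability at most $2T^2p_1^2/(\underline\mu^2p_0^2nS)$. This inequality implies $T|\log\bar p(K/N)-\log\bar p(f)|\le\gamma/2$.

When both events occur, $\log(N/n)-T\log\bar p(K/N)$ is within $5\gamma/6$ of $R_\omega$, and the rule is correct. Adding the two probabilities gives the stated bound.

Now $S\ge\min\{1,h_\omega\}\lambda^T$ and $\lambda>p_0$. If $n(T)\ge p_0^{-T}$, the bound therefore tends to 0 at every $\xi$. By dominated convergence, the rule's error probability tends to 0 under any prior. The Bayesian error $\E\min\{b,1-b\}$ is no larger, and so $\E|b-\omega|=2\E[b(1-b)]\to0$.

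\emph{Part 3.} Within $c/T$ of $\mu^*$, $S_\omega(T)/\lambda_*^T$ is bounded away from 0 and $\infty$ for large $T$. The first claim then follows from part 2.

For the second, hold $\mu_{10}$ at $\mu_{10}^*$, and display the dependence on $x=\mu_{01}$, with $x^*=\mu^*_{01}$. By Lemma \ref{chain}, $\partial\lambda/\partial x=\Delta\,\partial q/\partial x>0$. By (\ref{C1}), there is then a $c$ such that, for all large $T$,
\[
S_0(T;x^*-c/T)<S_1(T;x^*)<S_0(T;x^*+c/T).
\]
Choose $x_T$ within $c/T$ of $x^*$ with $S_0(T;x_T)=S_1(T;x^*)$. Compare state 1 at $x^*$ with state 0 at $x_T$. A chain has the same survival probability in both, of order $\lambda_*^T$. Given survival, it delivers a 1 with probability $q(x^*)+O(1/T)$ in both. The Kullback--Leibler divergence between the two samples is thus $O(n\lambda_*^T/T^2)$, which tends to 0. By Pinsker's inequality, the two error probabilities of any rule sum to at least $1-o(1)$.

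\emph{Part 4.} As functions of the mutation rates, both $q$ and $\log\lambda$ have nonvanishing gradients. Apply Lemma \ref{images} to each coordinate of (\ref{C1}), in each state, and use the triangle inequality.\eproof

\medskip
\noindent{\bf Proof of Proposition \ref{main}:}

\emph{Step 1: Five types of prior.} Take one component $\varphi(Z)$ of the prior, and regard $q$, $\lambda$, $p_0$ and $p_1$ as analytic functions on $U$. Each of $dq$, $d\lambda$, $dq\wedge d\lambda$ and $p_1-p_0$ either vanishes identically or vanishes only on a closed null set. Remove these null sets.

If $dq\wedge d\lambda\equiv0$ and $dq\ne0$, then $q$ can be used as a local coordinate. In that case $\lambda=\Lambda(q)$ locally, for a positive analytic function $\Lambda$ on an open interval. Cover the domain by countably many such neighborhoods and divide the density among them. The prior is then a countable mixture of pieces, each of one of these types:
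\begin{enumerate}
\item[I.] $(q,\lambda)$ has derivative of rank two everywhere.
\item[II.] $dq\ne0$, $p_0=p_1$, and $\lambda=\Lambda(q)$ with $\Lambda$ constant.
\item[III.] $q$ is constant.
\item[IV.] $dq\ne0$, $p_0=p_1$, and $\lambda=\Lambda(q)$ with $\Lambda'(q)\ne0$.
\item[V.] $dq\ne0$, $p_0\ne p_1$, and $\lambda=\Lambda(q)$.
\end{enumerate}
We treat the piece from which $\xi$ is drawn as a random variable independent of $\omega$.

The pair $(q,\lambda)$ has a density on pieces of type I, and lies on a curve on all others. The variable $q$ has a density on types II, IV and V, and $\lambda$ has a density on type IV. It follows that $\C$ coincides almost surely with the event that the type is I or II.

\emph{Step 2: Types I and II.} On a piece of type I, apply Lemma \ref{images} and (\ref{C1}) with $G=(q,\log\lambda)$. The distribution of $(f_\omega,\frac1T\log S_\omega)$ converges in total variation to the same limit in both states. On a piece of type II, $S_\omega=\lambda^T$ is the same constant in both states, and we apply the lemma to $f_\omega$ with $G=q$.

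By convexity of total variation and dominated convergence, $D(T)\to0$ for any countable mixture of such pieces. This proves that nothing is learned if $\Pr(\C)=1$.

\emph{Step 3: Finding the curve.} From now on, let $\frac1T\log n(T)\to\infty$, and put $\hat S=N/n$ and $\hat f=K/N$. Given $(\xi,\omega)$, Chebyshev's inequality shows that
\begin{equation}\label{precise}
e^{cT}\big(|\hat S/S_\omega-1|+|\hat f-f_\omega|\big)\to0\quad\text{in probability, for every }c.
\end{equation}
In particular, $(\hat f,\hat S^{1/T})\to(q,\lambda)$ in probability.

List the values $q_1,q_2,\dots$ that $q$ takes on pieces of type III, and the functions $\Lambda_1,\Lambda_2,\dots$ from pieces of types II, IV and V. Label each point $(q,\lambda)$ as follows. If $q=q_i$ for some $i$, the label is ``line $i$'' for the least such $i$. Otherwise, if $\lambda=\Lambda_j(q)$ for some $j$, it is ``curve $j$'' for the least such $j$. Otherwise it is ``none.''

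Almost surely, the label is ``none'' on type I, a line on type III, and a curve on types II, IV and V. In the last case, almost surely $\Lambda_j$ agrees near $q$ with the function $\Lambda$ of the true piece. This is because two analytic functions on an interval either coincide or agree at only countably many points, and $q$ has a density on the piece.

The learner can find the label with probability tending to one. Indeed, the label is a Borel function with countably many values. Given $\varepsilon>0$, there are finitely many disjoint compact sets, on each of which the label is constant, whose union contains $(q,\lambda)$ with probability at least $1-\varepsilon$. Reporting the label of the set nearest to $(\hat f,\hat S^{1/T})$ errs with probability at most $\varepsilon+o(1)$. Now let $\varepsilon$ tend to 0 slowly with $T$.

\emph{Step 4: Reading the departure from the curve.} Suppose that the label is ``line $i$.'' By (\ref{Sf}), $f_\omega-q_i$ has the sign of $\omega-q_i$ and is of exact order $r^T$. By (\ref{precise}), the test $\hat f>q_i$ finds the state with probability tending to one.

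Suppose that the label is ``curve $j$.'' Define
\[
\hat R=\log\hat S-T\log\Lambda_j(\hat f),
\]
with $\hat R=0$ if this is undefined. By (\ref{Sf}) and (\ref{precise}), the following hold in probability, given $(\xi,\omega)$:
\begin{align*}
\text{type II:}&\quad e^T\hat R\to0;\\
\text{type IV:}&\quad \frac{\hat R}{Tr^T}\to-(\omega-q)\frac{\Lambda_j'(q)}{\Lambda_j(q)}\ne0;\\
\text{type V:}&\quad \hat R\to\log h_\omega\ne0 .
\end{align*}
For types II and IV we used that $S_\omega=\Lambda_j(q)^T$ and $f_\omega-q=r^T(\omega-q)$.

So the test $|\hat R|>1/T$ separates type V from types II and IV. Those two are separated by whether $\Lambda_j$ is constant. On type IV, the test $\hat R\Lambda_j'(\hat f)<0$ finds the state.

In summary, with probability tending to one, the learner determines the type, and also the state on types III and IV. On type V she estimates $h_\omega$ consistently by $e^{\hat R}$.

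\emph{Step 5: Necessity in part 1.} Suppose that $\Pr(\C)<1$. First let types III and IV have total probability $\alpha>0$. The event that the learner reports one of these types together with state 1 has limiting probability $\alpha$ in state 1 and 0 in state 0. So $D(T)\not\to0$.

Otherwise, type V has positive probability. Consider the bounded statistic that equals $\mathrm{sign}(1-2\hat f)\arctan|e^{\hat R}-1|$ when the learner reports type V, and 0 otherwise. Since $q\ne1/2$ almost surely on type V, Lemma \ref{chain} shows that the difference between its expectations in states 1 and 0 tends to
\[
\E\Big[\mathrm{sign}(1-2q)\big\{\arctan(|\kappa|(1-q))-\arctan(|\kappa|q)\big\};\ \text{type V}\Big].
\]
The integrand is almost surely positive on type V, because $\kappa\ne0$ there. Again $D(T)\not\to0$.

\emph{Step 6: Part 2.} On type V, the learner can find the sign of $\kappa$. It is positive if $p_1\ge p_0$. It is the sign of $\lambda-p_0$, and also of $p_1-\lambda$, so it can be estimated if either survival rate is known. Since $\omega=1$ if and only if $\kappa(h_\omega-1)>0$, she finds the state on type V as well.

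Let $W=\omega$ off $\C$ and $W=*$ on $\C$, and let $X$ denote the data. We have shown that $W$ equals a function of $X$ with probability tending to one. Conditional expectation minimizes mean squared error, so $\Pr(W=w\mid X)$ converges in $L^2$ to the indicator of $\{W=w\}$, for each $w$. Now
\[
b=\Pr(W=1\mid X)+\theta\Pr(\C\mid X)+\Pr(\C\mid X)\big[\Pr(\omega=1\mid X,\C)-\theta\big].
\]
The last term is zero if $\Pr(\C)=0$. Otherwise its $L^1$ norm is $\E\big[|\Pr(\omega=1\mid X,\C)-\theta|;\,\C\big]$, which tends to 0 by Step 2 applied to the prior conditioned on $\C$. The first two terms converge to the claimed limit.\eproof

\medskip
\noindent{\bf Proof of Corollary \ref{list}:}

The prior is regular. Since $\lambda=\bar p(q)$,
\[
dq\wedge d\lambda=dq\wedge\big((1-q)\,dp_0+q\,dp_1\big).
\]
On a pair consisting of one survival rate and one mutation rate, this form is nonzero because $q$ has a nonzero derivative in the mutation rate. On the pair $(p_0,p_1)$, its coefficient is $q\,\partial q/\partial p_0-(1-q)\,\partial q/\partial p_1<0$. So in case (a), $(q,\lambda)$ has rank two everywhere and therefore has a density. In case (b), $q$ has a density, $\lambda$ is constant, and $p_0=p_1$. In both cases $\Pr(\C)=1$.

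There are three other cases. Either all parameters are known, or only one survival rate is uncertain, or the survival rates are known and unequal. In the first, $q$ is constant. In the other two, $(q,\lambda)$ lies on a curve and $p_0\ne p_1$ almost surely. In each, $\Pr(\C)=0$ and a survival rate is known, so part 2 of Proposition \ref{main} applies.\eproof

\medskip
\noindent{\bf Proof of Proposition \ref{rate}:}

The upper bound follows from (\ref{C1}), the rank computation just given, and Lemma \ref{images} with $\varepsilon_T=1/T$.

For the lower bound, $f_1(t)>f_0(t)$ for all $t$, so (\ref{product}) gives $S_1(T)/S_0(T)\ge p_1/p_0$. The variables $\log S_1(T)$ and $\log S_0(T)$ lie in an interval of length $T\log(1/\underline p)$. Hence
\[
\E\log(p_1/p_0)\le\E\log S_1(T)-\E\log S_0(T)\le T\log(1/\underline p)\,D(T).\ \eproof
\]

\medskip
\noindent{\bf Proof of Proposition \ref{wild}:}

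\emph{Part 1.} Fix $\rho\in[1/8,1/4]$, and view $f_1=\rho+(1-\rho)M^T$ and $f_0=\rho-\rho M^T$ as functions of $M$. Over any interval of values of $M$, $f_1$ moves at least three times as far as $f_0$.

We construct nested closed intervals $I_T(\rho)$, starting from $I_0=[1/2,3/4]$. Their lengths will be at least $\ell_T>0$, where $\ell_T$ does not depend on $\rho$. Given $I_{T-1}(\rho)$, note that $|\partial f_0/\partial M|\ge2^{-T-2}$ on it. So $f_0$ sweeps an interval of length at least $3\eta_T$, where $\eta_T=2^{-T-2}\ell_{T-1}/3$. Call the open interval $(j\eta_T,(j+1)\eta_T)$ an even or an odd cell, according to the parity of $j$.

There is a subinterval $J\subset I_{T-1}(\rho)$ over which $f_0$ sweeps exactly the closure of an even cell. Over $J$, $f_1$ sweeps a length of at least $3\eta_T$, and so covers an odd cell. Let $I_T(\rho)$ be the part of $J$ on which $f_1$ is in the closed middle third of that cell. It lies in the interior of $J$. Since $|\partial f_1/\partial M|\le T$, its length is at least $\ell_T\equiv\eta_T/(3T)$.

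Always choose the lowest available cell, so that the endpoints are Borel in $\rho$, and let $M(\rho)=\min\bigcap_TI_T(\rho)$. For every $T$ and $\rho$, $f_1$ is then in an odd cell and $f_0$ is in an even one. Hence $D(T)=1$.

\emph{Part 2.} We use the following fact about Riesz products \citep[Chapter V, Section 7]{zygmund}. Suppose that $0<a_j<1$, that $\sum a_j^2=\infty$, and that the $m_j$ are positive integers with $m_{j+1}\ge4m_j$. Then the probability densities
\[
\prod_{j\le J}\big(1+a_j\cos2\pi m_jx\big)
\]
on $\mathbb{R}/\mathbb{Z}$ converge weakly, as $J\to\infty$, to an atomless singular distribution $F$.

Let $\|x\|$ be the distance from $x$ to the nearest integer. Any finite product of distinct factors above integrates to one, even if each is shifted separately, because no nontrivial signed sum of distinct $m_j$ is zero. Shifting the factors one at a time, and using lower semicontinuity under weak limits, we find that the total variation distance between $F$ and its rotation by $\delta$ is at most $\pi\sum_ja_j\|m_j\delta\|$.

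Take $a_j=(j+1)^{-1/2}$, $m_0=1$ and $T_1=1$. Given $T_j$, use Dirichlet's approximation theorem to choose a positive multiple $m_j$ of $4m_{j-1}$ with $\|m_j\delta_T\|\le2^{-j}$ for all $1\le T<T_j$. Then choose $T_{j+1}>T_j$ with $m_j\delta_T\le2^{-j}$ for all $T\ge T_{j+1}$.

If $T_j\le T<T_{j+1}$, then $\|m_i\delta_T\|\le2^{-i}$ for every $i\ne j$. Therefore
\[
\sum_ia_i\|m_i\delta_T\|\le a_j+\sum_i\min\{2^{-i},m_i\delta_T\},
\]
which tends to 0 as $T\to\infty$. Regard $F$ as a distribution on $(0,1)$. Replacing rotation by translation changes the distance by at most $F([1-\delta_T,1))$, which also tends to 0. Now (\ref{shift}) gives $D(T)\to0$.\eproof

\medskip
\noindent{\bf Proof of Proposition \ref{many}:}

Write row $i$ of $B^T$ as $S_if_i$, with $f_i$ a probability vector. By the Perron--Frobenius theorem, $B^T/\lambda^T=h\nu+\Gamma^T$, where $\Gamma=B/\lambda-h\nu$ is analytic in $B$ and has spectral radius less than one. Some power of $\Gamma$ has norm less than one, and this persists in a neighborhood of $B$. So $\Gamma^T$ and its first derivatives decay exponentially, uniformly on compact sets. Hence $f_i\to\nu$ and $S_i/\lambda^T\to h_i$ exponentially fast in the same sense. Also $\lambda=\nu B\one=\nu p$.

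We next compute ranks. Changes in $Q$ with $p$ fixed correspond to perturbations $H$ of $B$ with $H\one=0$. The resulting derivatives are the unique solutions of
\begin{gather*}
\dot\nu(\lambda I-B)+\dot\lambda\nu=\nu H,\qquad\dot\nu\one=0,\\
(\lambda I-B)\dot h+\dot\lambda h=Hh,\qquad\dot\nu h+\nu\dot h=0 .
\end{gather*}
Given a row vector $u$ with $u\one=0$, take $H=\one\,[u(\lambda I-B)+(up)\nu]$. Then $H\one=0$ and $\dot\nu=u$. So $Q\mapsto\nu$ has full rank $k-1$ everywhere.

\emph{Part 1.} If $p$ is known with equal entries, then $S_i$ is the same constant for all $i$, and Lemma \ref{images} applies to $f_i\to\nu$. If $(p,Q)$ has a joint density, then rescaling $p$ changes $\lambda$ and not $\nu$. So $(\nu,\log\lambda)$ has full rank, and the lemma applies to $(f_i,\frac1T\log S_i)$. In both cases the limit does not depend on $i$.

\emph{Part 2.} The learner's observation is equivalent to $(f_i,\ S_i/(f_ip)^T)$. Since $f_ip-\lambda$ is exponentially small along with its derivatives, this converges to $(\nu,h_i)$ in the sense of Lemma \ref{images}.

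The vector $h$ is not constant, since otherwise $p=B\one=\lambda\one$. So there is a row vector $w$ with $w\one=0$ and $wh=1$. Choose a column vector $y$ with $\nu y=0$ and $y_i\ne0$, and take $H=(\lambda I-B)yw$. Then $H\one=0$ and $\nu H=0$, so $\dot\nu=0$, $\dot\lambda=0$ and $\dot h=y$. Thus $Q\mapsto(\nu,h_i)$ has full rank $k$, and Lemma \ref{images} gives the stated limit.

For positivity, we claim that for every $Q$,
\begin{equation}\label{entropy}
\sum_i\nu_ih_i\log p_i\ \ge\ \log\lambda\ >\ \sum_i\nu_i\log p_i .
\end{equation}
The second inequality is Jensen's. The first is the standard relative entropy argument behind the Donsker--Varadhan formula. The matrix $P_{ij}=B_{ij}h_j/(\lambda h_i)$ is stochastic, with stationary distribution $(\nu_ih_i)_i$, and so
\[
0\le\sum_{i,j}\nu_ih_iP_{ij}\log\frac{P_{ij}}{Q_{ij}}=\sum_i\nu_ih_i\log p_i-\log\lambda .
\]
Suppose that $(\nu,h_i)$ had the same distribution for all $i$. Then $\E[h_i\mid\nu]$, which is finite because $h_i\le1/\nu_i$, would not depend on $i$. Since $\nu h=1$, it would equal 1. Taking expectations of (\ref{entropy}) given $\nu$ would then make its two outer terms equal, a contradiction.\eproof

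\end{document}
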